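\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\U}{\mathbf u}
\newcommand{\V}{\mathbf V}
\newcommand{\Z}{\mathbf Z}
\newcommand{\K}{\mathbf K}
\newcommand{\D}{\mathbf D}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\wb}{\overline w}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

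\title[Regularity of steady miscible displacement]{On the regularity of steady miscible displacement in porous media with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove everywhere regularity for the steady Peaceman model of miscible displacement, in every space dimension and for every mobility ratio. The diffusion-dispersion tensor grows linearly with the Darcy velocity, and the wells may be measures carried by points or, in three dimensions, by curves. The concentration is H\"older continuous up to the wells and the boundary. For H\"older continuous data, so is the velocity away from the wells, with a bound that is independent of the molecular diffusion when only wells drive the flow. The regularity theorem also covers each step of the fully implicit time discretisation. The main tool is a blow-up argument averaged over scales.
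\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A solvent pumped through a saturated porous medium alters the viscosity and density of the resident fluid, and hence the flow that carries it. The standard description of this coupling, used in oil recovery and groundwater hydrology, is due to Peaceman and Rachford \cite{pr62}. This article concerns the regularity of its steady states.

The medium occupies a bounded domain $\Omega\subset\RR^d$ and has permeability $\K$ and porosity $\Phi$. The mixture has viscosity $\mu$ and density $\rho$, and $\mathbf g$ is gravity. The pressure $p$, the Darcy velocity $\U$ and the concentration $c$ satisfy
\begin{gather}
\U=-\frac{\K(x)}{\mu(c)}\big(\nabla p-\rho(c)\mathbf g\big),\qquad \dive\U=q^I-q^P\quad\mbox{in }\Omega,\label{eq:darcy}\\
-\dive\big(\D(x,\U)\nabla c-c\U\big)+cq^P=\hat cq^I\quad\mbox{in }\Omega,\label{eq:conc}\\
\U\cdot\mathbf n=\D(x,\U)\nabla c\cdot\mathbf n=0\quad\mbox{on }\partial\Omega,\qquad\int_\Omega p\ud x=0.\label{eq:bc}
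\end{gather}
Here $q^I$ and $q^P$ are the injection and production rates, $\hat c$ is the injected concentration and $\mathbf n$ is the outer normal. The usual constitutive laws \cite{pe66,kov63} are
\begin{equation}\label{eq:laws}
\begin{gathered}
\D(x,\U)=\Phi(x)\Big(d_m\mathbf I+d_t|\U|\mathbf I+(d_l-d_t)\frac{\U\otimes\U}{|\U|}\Big),\\
\mu(c)=\mu(0)\big(1+(M^{1/4}-1)c\big)^{-4},
\end{gathered}
\end{equation}
with molecular diffusion $d_m>0$, dispersivities $d_l,d_t>0$ and mobility ratio $M>0$. In applications $d_m$ is small and $M$ is far from $1$. Wells are so thin that $q^I$ and $q^P$ are best regarded as measures on points or curves.

The transient model has the additional term $\Phi\partial_tc$ in \eqref{eq:conc}. One step of its fully implicit Euler discretisation, with step $\tau$ and previous value $c^{\rm old}$, is again of the form \eqref{eq:darcy}--\eqref{eq:bc}: add $\Phi/\tau$ to both $q^I$ and $q^P$, and $\Phi c^{\rm old}/\tau$ to $\hat cq^I$.

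Existence is well understood. Mikeli\'c \cite{mik91} studies the steady problem with $L^r$ sources and a slightly regularised tensor. For the transient problem, Feng \cite{fe95} and Chen and Ewing \cite{ce99} treat the tensor \eqref{eq:laws}, Fabrie and Gallou\"et \cite{fg00} treat measure data with a bounded tensor, and Droniou and Talbot \cite{dt14} allow both features at once. The limit $d_m\to0$ is the subject of \cite{az04,dt18}. In these works on the transient problem the velocity is not shown to be locally bounded. With measure data, moreover, the concentration on a production well is a separate weak limit, which is not identified with a trace of $c$.

Far less is known about regularity, although uniqueness results \cite{fe95} and error estimates \cite{clls19} assume it. The closest result that we know is the partial regularity theorem of Xu \cite{xu22} for the transient problem with $d\le4$. It gives higher integrability of $\nabla p$ near those points at which the averages of $|\nabla p|^2$ remain bounded. Whether there are other points is left open. To our knowledge, for $d\ge3$ and general $M$ this is open for steady solutions too.

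The difficulty is circular. To bound $\U$ one needs continuity of $c$, and De Giorgi's theorem gives this only if $\U$ is bounded. The Harnack inequalities for non-uniformly elliptic equations \cite{tru71,bs21} degenerate on balls where $\U$ is large. Weighted theory \cite{fks82} would require that $|\U|$ never be negligible on a large part of a ball. This is a unique continuation property, and such properties can fail for rough coefficients when $d\ge3$ \cite{pli63}.

In this paper we show that steady solutions have no singular points off the wells, and that $c$ is continuous on the wells too. No smallness condition is imposed. The proof has three parts. A div-curl estimate first shows that, for every level $k$, the density $|\U|(c-k)_+^2$ cannot be carried by a thin set unless it grows very fast with the scale. We then average over scales and find a blow-up sequence on which $c$ attains its maximum on a set that carries a positive fraction of $|\U|$. Finally, the velocity restricted to this set is a harmonic field in the limit, so the set must be the whole space. Unique continuation is therefore needed only for harmonic functions.

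Several tools are borrowed. That the energy controls derivatives of $\U$ is exploited in \cite{az04,dt18}. Averaging over scales to obtain a stationary process is Furstenberg's device in fractal geometry \cite{fur08}. The level set iteration and the logarithmic cutoffs come from De Giorgi \cite{dg57} and Moser \cite{mos60}.

We do not settle the transient problem in three dimensions, which motivated this work: our bounds for the implicit scheme degenerate as $\tau\to0$. Nor do we claim that steady states are unique.

Section \ref{sec:assump} states the hypotheses and results. Section \ref{sec:exist} adapts the existence proof of \cite{dt14}. Section \ref{sec:local} contains the main argument, a local estimate, which we apply in Section \ref{sec:global}. Auxiliary lemmas are collected in Appendix \ref{sec:app}.

\section{Assumptions and main results}\label{sec:assump}

We make the following hypotheses on the medium and the fluid:
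\begin{gather}
\Omega\subset\RR^d,\ d\ge2,\mbox{ is a bounded, connected open set of class }C^1,\label{hyp:domain}\\
\K\mbox{ is continuous, symmetric and positive definite on }\Ob,\label{hyp:K}\\
\rho\in C([0,1]),\qquad\mu:[0,1]\to(0,\infty)\mbox{ is Lipschitz continuous}.\label{hyp:mu}
\end{gather}
The tensor $\D$ is a Carath\'eodory function with symmetric values, and there are $\kappa,\alpha_\D,\Lambda_\D>0$ such that, for a.e.\ $x$ and all $\zeta,\xi\in\RR^d$,
\begin{equation}\label{hyp:D}
\alpha_\D(\kappa+|\zeta|)|\xi|^2\le\D(x,\zeta)\xi\cdot\xi\le\Lambda_\D(\kappa+|\zeta|)|\xi|^2.
\end{equation}
A \emph{well} is a non-negative Radon measure $\nu$ on $\Ob$ such that, for some $m\in[0,d-1)$ and $A\ge1$,
\[
A^{-1}r^m\le\nu(B_r(y))\le Ar^m\qquad\forall y\in\supp\nu,\ \forall r\in(0,1].
\]
The source terms satisfy
\begin{equation}\label{hyp:q}
\begin{gathered}
q^I=a\ud x+\nu^I,\quad q^P=b\ud x+\nu^P,\quad q^I(\Ob)=q^P(\Ob),\\
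0\le a,b\in L^\infty(\Omega),\qquad\hat c:\Ob\to[0,1]\mbox{ is Borel},\\
\nu^I,\nu^P\mbox{ are finite sums of wells, all with pairwise disjoint supports}.
\end{gathered}
\end{equation}
We write $S=\supp(\nu^I+\nu^P)$, which is a Lebesgue null set, $T_k$ for the truncation at $\pm k$, and
\[
w=\kappa+|\U|.
\]

\begin{remark}
The laws \eqref{eq:laws} satisfy \eqref{hyp:mu} and \eqref{hyp:D} with $\kappa=d_m$, for any $M$ and any measurable porosity that lies between two positive constants. A Dirac mass is a well with $m=0$. If $d\ge3$, so is the length measure on a finite union of bi-Lipschitz arcs, with $m=1$, and it may be weighted by any density that lies between two positive constants. Wells may meet $\partial\Omega$.
\end{remark}

\begin{definition}\label{def:sol}
A \emph{weak solution} of \eqref{eq:darcy}--\eqref{eq:bc} is a triple $(p,\U,c)$, together with a Borel function $c^P:\Ob\to[0,1]$ equal to $c$ Lebesgue-a.e., such that
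\begin{gather}
c\in H^1(\Omega),\quad0\le c\le1,\quad w|\nabla c|^2\in L^1(\Omega),\label{eq:defc}\\
p\in W^{1,q}(\Omega)\ \ \forall q<\tfrac d{d-1},\quad T_k(p)\in H^1(\Omega)\ \ \forall k>0,\quad p\in H^1_{\rm loc}(\Ob\setminus S),\label{eq:defp}
\end{gather}
$p$ has mean zero, Darcy's law holds a.e., and for all Lipschitz $\psi$,
\begin{gather}
-\int_\Omega\U\cdot\nabla\psi\ud x=\int\psi\ud(q^I-q^P),\label{eq:weakp}\\
\int_\Omega(\D(x,\U)\nabla c-c\U)\cdot\nabla\psi\ud x+\int c^P\psi\ud q^P=\int\hat c\psi\ud q^I.\label{eq:weakc}
\end{gather}
It is \emph{dissipative} if two further conditions hold for all Lipschitz $\psi\ge0$. For every convex $\phi\in C^2([0,1])$,
\begin{multline}\label{eq:E}
\int_\Omega\phi''(c)\psi\,\D(x,\U)\nabla c\cdot\nabla c\ud x+\int_\Omega\big(\D(x,\U)\nabla\phi(c)-\phi(c)\U\big)\cdot\nabla\psi\ud x\\
+\int\phi(c^P)\psi\ud q^P\le\int\phi(\hat c)\psi\ud q^I,
\end{multline}
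and for every Lipschitz $\phi:[0,1]\to[0,1]$,
\begin{equation}\label{eq:P}
-\int\psi\ud q^P\le-\int_\Omega\U\cdot\nabla(\phi(c)\psi)\ud x\le\int\psi\ud q^I.
\end{equation}
\end{definition}

The function $c^P$ is the produced concentration, as in \cite{fg00,dt14}. Inequalities \eqref{eq:E} and \eqref{eq:P} are what the chain rule gives for regular solutions. Our main result is the following.

\begin{theorem}\label{th:main}
Assume \eqref{hyp:domain}--\eqref{hyp:q}. Then a dissipative solution exists, and every dissipative solution has the following properties.
\begin{enumerate}
\item[(i)] $c\in C^{0,\alpha}(\Ob)$ for some $\alpha>0$, and $c^P=c$ holds $q^P$-a.e. The exponent and the norm are controlled by the data and an upper bound on $\|\U\|_{L^1(\Omega)}$.
\item[(ii)] If $\K$, $\rho$ and $\mathbf n$ are H\"older continuous, then $\U$ is H\"older continuous on compact subsets of $\Ob\setminus S$. If $\D$ is also locally H\"older continuous on $\Ob\times\RR^d$, then the same is true of $\nabla c$.
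\end{enumerate}
\end{theorem}

When only the wells drive the flow, the estimate on the velocity survives the limit of vanishing molecular diffusion.

\begin{theorem}\label{th:unif}
Assume also that $\mathbf g=0$, $a=b=0$, $\kappa\le1$ and that $\K$ is H\"older continuous. Let $\Omega'\subset\Omega\setminus S$ be compact and let $\Lambda>0$. There are $\alpha,C>0$ and a neighbourhood $\mathcal N$ of $S$ in $\Ob$, none depending on $\kappa$, such that every dissipative solution with $\|\U\|_{L^1(\Omega)}\le\Lambda$ satisfies
\[
\|\U\|_{C^{0,\alpha}(\Omega')}+\|c\|_{C^{0,\alpha}(\mathcal N)}\le C.
\]
\end{theorem}

The solutions that we construct obey such an $L^1$ bound uniformly in $\kappa$. In the interior, and for Lipschitz coefficients, dissipativity need not be assumed.

\begin{proposition}\label{prop:weak}
Assume \eqref{hyp:domain}--\eqref{hyp:q}, with $d\ge3$ and with $\K$ and $\rho$ Lipschitz continuous. Then for every weak solution, $c$ and $\U$ are locally H\"older continuous in $\Omega\setminus S$.
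\end{proposition}

\section{Existence of a dissipative solution}\label{sec:exist}

The method of this section is that of \cite{dt14}. We check that it also yields \eqref{eq:E} and \eqref{eq:P}.

\subsection{Approximation and estimates}
For a measure $\nu$ on $\Ob$, define the bounded function
\[
R_n\nu=\int\frac{\mathbf 1_{B_{1/n}(y)\cap\Omega}}{|B_{1/n}(y)\cap\Omega|}\ud\nu(y).
\]
Set $q_n^I=a+R_n\nu^I$ and $q_n^P=b+R_n\nu^P$, and choose $\hat c_n$ with values in $[0,1]$ such that $\hat c_nq_n^I=\hat ca+R_n(\hat c\nu^I)$. For convex $\phi$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\phi(\hat c_n)q_n^I\le\phi(\hat c)a+R_n(\phi(\hat c)\nu^I).
\end{equation}

Given $z\in L^2(\Omega)$, let $\bar z$ be its pointwise projection onto $[0,1]$. Let $\U[z]$ be the Darcy velocity for the concentration $\bar z$ and the sources $q_n^I$, $q_n^P$. The map $z\mapsto\U[z]$ is continuous into $L^2(\Omega)^d$ and has bounded range. Put $\tau_k\zeta=\min(1,k/|\zeta|)\zeta$, and let $c\in H^1(\Omega)$ satisfy, for all $\psi\in H^1(\Omega)$,
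\[
\int_\Omega\D(x,\tau_k\U[z])\nabla c\cdot\nabla\psi+c\psi=\int_\Omega\bar z\,\U[z]\cdot\nabla\psi+(\bar z-\bar zq_n^P+\hat c_nq_n^I)\psi.
\]
The map $z\mapsto c$ is continuous on $L^2(\Omega)$ and its range is bounded in $H^1(\Omega)$, so it has a fixed point by Schauder's theorem. Testing with $(c-1)_+$ and $\min(c,0)$, and using the equation for $\dive\U$, shows that $0\le c\le1$. Thus $c$ solves the problem with truncated tensor and regularised wells.

The velocity is in $L^2$, so we may test with $\phi'(c)\psi$ and $\phi(c)\psi$. This gives \eqref{eq:E} and \eqref{eq:P} for the approximate problem. Taking $\phi(c)=c^2$ and $\psi=1$ yields
\begin{equation}\label{eq:energy}
\int_\Omega\D(x,\tau_k\U)\nabla c\cdot\nabla c\le q^I(\Ob).
\end{equation}
For fixed $n$, the concentrations and hence the velocities therefore stay in a compact subset of $L^2$ as $k$ varies. We choose $k=k_n$ so large that the solution $(p_n,\U_n,c_n)$ and $\widetilde\U_n=\tau_{k_n}\U_n$ satisfy $\|\U_n-\widetilde\U_n\|_{L^2}\le1/n$.

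Testing with $T_j(p_n)$ bounds $T_j(p_n)$ in $H^1(\Omega)$ for each $j$, and hence $p_n$ in $W^{1,q}(\Omega)$ for $q<d/(d-1)$ \cite{bg89}. These bounds do not depend on $\kappa$. Standard local estimates then bound $p_n$ in $H^1_{\rm loc}(\Ob\setminus S)$.

\subsection{Passing to the limit}
Along a subsequence, $c_n\to c$ a.e.\ and weakly in $H^1(\Omega)$. We use the following stability result \cite[Proposition 4.1]{dt14}. Suppose that $A_n\to A$ a.e.\ with uniform bounds and ellipticity, that $F_n\to F$ in $L^2$, and that $f_n\in L^2$ have mean zero and converge weak-$*$ in $(C(\Ob))'$. Then the mean-zero Neumann solutions of $-\dive(A_n\nabla p_n-F_n)=f_n$ converge strongly in $W^{1,q}(\Omega)$, $q<d/(d-1)$, to a solution of the limit problem. This gives \eqref{eq:defp}, Darcy's law and \eqref{eq:weakp}. We may also assume that $\U_n$ and $\widetilde\U_n$ converge to $\U$ in $L^1$ and a.e.

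Let $\mathbf G_n=\D(\cdot,\widetilde\U_n)^{1/2}$ and $\mathbf G=\D(\cdot,\U)^{1/2}$. By Vitali's theorem, $\mathbf G_n\to\mathbf G$ and $\mathbf G_n^{-1}\widetilde\U_n\to\mathbf G^{-1}\U$ in $L^2$. For Lipschitz $\phi$, the fields $\mathbf G_n\nabla\phi(c_n)$ are bounded in $L^2$ by \eqref{eq:energy} and converge to $\mathbf G\nabla\phi(c)$ in distributions, hence weakly in $L^2$. This proves \eqref{eq:defc}. It also shows that
\[
\D(\cdot,\widetilde\U_n)\nabla\phi(c_n)\to\D(\cdot,\U)\nabla\phi(c),\qquad\U_n\cdot\nabla\phi(c_n)\to\U\cdot\nabla\phi(c)
\]
weakly in $L^1$. Hence \eqref{eq:P} holds, and the second term of \eqref{eq:E} converges. The first term is lower semicontinuous, and \eqref{eq:jensen} handles the right-hand side.

Along a further subsequence, $c_nR_n\nu^P\to c^P\nu^P$ weak-$*$ for some Borel $c^P:S\to[0,1]$. We put $c^P=c$ off $S$. For continuous $z:\Ob\to[0,1]$ we have $\phi(c_n)\ge\phi(z)+\phi'(z)(c_n-z)$. Letting $n\to\infty$ and then $z\to c^P$ in $L^1(\nu^P)$ gives
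\[
\liminf_n\int_\Omega\phi(c_n)\psi R_n\nu^P\ud x\ge\int\phi(c^P)\psi\ud\nu^P.
\]
This proves \eqref{eq:E}, which contains \eqref{eq:weakc} as the case $\phi(c)=\pm c$.

\section{Regularity of local solutions}\label{sec:local}

We fix $s=2d/(2d-1)$, so that $1<s<d/(d-1)$ and $s'=2d$. A \emph{truncation} of $c$ is a function $(c-k)_+$ with $k\ge-1$, or $(k-c)_+$ with $k\le2$. A radius is \emph{dyadic} if it is an integer power of $2$.

The \emph{structure} consists of $d$, numbers $m\in[0,d-1)$ and $C_0\ge1$, and a bounded non-decreasing function $\omega$ with $\omega(0+)=0$. In this section $\mu$ is any $C_0$-Lipschitz function with values in $[C_0^{-1},C_0]$.

\begin{definition}\label{def:local}
A \emph{local solution} is a triple $(p,\U,c)$ on $B_1$, with a constant $\kappa>0$ and a Radon measure $\nu\ge0$ with support $\Sigma$, such that the following hold for $w=\kappa+|\U|$.
\begin{enumerate}
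\item[(L0)] $0\le c\le1$, $c\in H^1$, $w|\nabla c|^2\in L^1$, $\U\in L^s$, $p\in W^{1,s}$, and $T_k(p)\in H^1$ for all $k$.
\item[(L1)] $|\mu(c)\U+\nabla p|\le\omega(|x|)|\U|+C_0\kappa$.
\item[(L2)] $\dive\U\ge\nu-C_0\kappa$ and, for all Lipschitz $\phi:[0,1]\to[0,1]$,
\[
-C_0\kappa\le\dive(\phi(c)\U)-\U\cdot\nabla\phi(c)\le\nu+C_0\kappa.
\]
\item[(L3)] For every truncation $f$ and every $B_{2r}(x)\subset B_1$,
\[
\int_{B_{3r/2}(x)}w|\nabla f|^2\le\frac{C_0}{r^2}\int_{B_{2r}(x)}w(f^2+r).
\]
\item[(L4)] For some $t>0$, $tr^m\le\nu(B_r(y))\le C_0tr^m$ whenever $y\in\Sigma$ and $B_r(y)\subset B_1$.
\end{enumerate}
\end{definition}

The case $\nu=0$ is allowed. The class is invariant under $c\mapsto1-c$, and under the zoom $(p,\U,c)\mapsto(r^{-1}p,\U,c)(r\,\cdot)$ for $r\le1$. We extend $w$ by zero outside $B_1$ and write
\[
\wb(x,r)=\fint_{B_r(x)}w,\qquad\langle f\rangle_{x,r}=\frac1{\wb(x,r)}\fint_{B_r(x)}wf.
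\]
This section proves the following estimate.

\begin{theorem}\label{th:local}
There are $\alpha,C>0$ and a dyadic $r_0<1$, depending only on the structure, with the following property. If a local solution satisfies $\wb(0,r)\ge r^{1/2}\wb(0,1)$ for some dyadic $r\le r_0$, then
\[
|c(x)-c(y)|\le C\big(|x-y|/r\big)^\alpha\qquad\mbox{for a.e. }x,y\in B_r.
\]
\end{theorem}

\subsection{Estimates}
By (L1), $|\nabla p|\le Cw$. If $h\in H^1\cap L^\infty$ and $w|\nabla h|\in L^1$, then
\begin{equation}\label{eq:curl}
\curl(h\nabla p)=\nabla h\wedge\nabla p.
\end{equation}
Indeed, this holds for $T_k(p)$, and dominated convergence applies as $k\to\infty$.

The next inequality replaces a weighted Sobolev inequality. It requires neither a doubling property of $w$ nor a lower bound on $w/\wb$.

\begin{lemma}\label{lem:rh}
There are $r_1$ and $C_1$, depending only on the structure, such that for every truncation $f$ and every $B_{2r}(x)\subset B_{r_1}$,
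\begin{equation}\label{eq:rh}
\Big(\fint_{B_r(x)}(wf^2)^s\Big)^{1/s}\le C_1\fint_{B_{2r}(x)}w(f^2+r).
\end{equation}
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(B_{3r/2}(x))$ with $0\le\chi\le1$, $\chi=1$ on $B_r(x)$ and $|\nabla\chi|\le C/r$. Set $h=f^2\chi^2$, $\V=h\U$ and $\Z=-h\nabla p/\mu(c)$. Since $f\le2$ and $f|\nabla c|=f|\nabla f|$, Young's inequality and (L3) give
\[
I:=\int w\big(|\nabla h|+h|\nabla c|\big)+\kappa r^d\le\frac Cr\int_{B_{2r}(x)}w(f^2+r).
\]
By (L2) with $\phi(c)=f^2/4$, $\dive\V$ is a measure bounded below by $\U\cdot\nabla h-4C_0\kappa\chi^2$. Its total mass is zero, so its total variation is at most $CI$. By \eqref{eq:curl}, $\|\curl\Z\|_{L^1}\le CI$. By (L1), $|\V-\Z|\le C\omega(r_1)|\V|+C\kappa h$. Lemma \ref{lem:hodge} therefore yields
\[
\|\V\|_{L^s}\le Cr^{1/2}I+C\omega(r_1)\|\V\|_{L^s}+C\kappa\|h\|_{L^s}.
\]
The Sobolev inequality gives $\kappa\|h\|_{L^s}\le Cr^{1/2}\kappa\|\nabla h\|_{L^1}\le Cr^{1/2}I$. For small $r_1$ we absorb the middle term and obtain $\|wh\|_{L^s}\le Cr^{1/2}I$. Dividing by $r^{d/s}=r^{d-1/2}$ proves \eqref{eq:rh}.
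\end{proof}

We call $B_r(x)$ \emph{$(\theta,\lambda)$-non-degenerate} if
\[
|B_r(x)\cap\{w<\lambda\wb(x,r)\}|\le\theta|B_r|.
\]
De Giorgi's iteration can be run along such balls.

\begin{lemma}\label{lem:iter}
For each $L\ge1$ there is $\theta>0$ such that the following holds for all $\lambda>0$. Let $\sigma_0,\dots,\sigma_\ell$ be radii with $B_{\sigma_0}(x)\subset B_{r_1}$. Suppose that, for $j<\ell$, the ball $B_{\sigma_j}(x)$ is $(\theta,\lambda)$-non-degenerate and
\[
\sigma_{j+1}\le\sigma_j/2,\qquad\int_{B_{\sigma_j}(x)}w\le L\int_{B_{\sigma_{j+1}}(x)}w.
\]
If $f$ is a truncation and $h>0$ satisfies $\langle f^2\rangle_{x,\sigma_0}+\sigma_0\le\theta\lambda h^2/16$, then
\[
\langle(f-h)_+^2\rangle_{x,\sigma_\ell}\le2^{-\ell}\theta\lambda h^2/16.
\]
\end{lemma}

\begin{proof}
Let $f_j=(f-h+2^{-j/2}h)_+$ and $e_j=\langle f_j^2\rangle_{x,\sigma_j}$. We prove by induction that $e_j\le2^{-j}\theta\lambda h^2/16$. The same bound holds for $\sigma_j$.

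On $\{f_{j+1}>0\}$ we have $f_j\ge2^{-j/2}h/4$. By non-degeneracy and Chebyshev's inequality, this set occupies a fraction at most $2\theta$ of $B_{\sigma_j}(x)$. H\"older's inequality and \eqref{eq:rh} with $r=\sigma_j/2$ give
\[
e_{j+1}\le LC_1(2^{d+1}\theta)^{1/s'}(e_j+\sigma_j).
\]
It suffices to choose $\theta\le1$ so that the factor in front is at most $1/4$.
\end{proof}

\subsection{Passing to the limit on rescaled solutions}
A \emph{blow-up sequence} consists of local solutions with a common structure, points $x_n\to0$ and dyadic radii $r_n\to0$ such that, for some $L$ and $N$,
\begin{equation}\label{eq:growth}
\wb(x_n,Rr_n)\le LR^N\wb(x_n,r_n)\qquad\mbox{for all dyadic }R\ge1.
\end{equation}
The solution may depend on $n$, which we do not display. With $\lambda_n=\wb(x_n,r_n)$, set
\begin{gather*}
c_n=c(x_n+r_n\cdot),\qquad(\U_n,w_n,p_n)=\lambda_n^{-1}(\U,w,p/r_n)(x_n+r_n\cdot),\\
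\kappa_n=\kappa/\lambda_n,\qquad\nu_n(E)=\lambda_n^{-1}r_n^{1-d}\nu(x_n+r_nE).
\end{gather*}
We write $\Sigma_n=\supp\nu_n$, and $\wb_n$ for the averages of $w_n$. Thus $\wb_n(0,1)=1$. By \eqref{eq:rh} with $f=c+1$, the sequence $(w_n)$ is bounded in $L^s_{\rm loc}(\RR^d)$. The constants $C_0\kappa$ in (L2) become $C_0\kappa_nr_n\to0$. For fixed $R\ge1$ and large $n$, (L3) becomes
\begin{equation}\label{eq:cacc}
\int_{B_R}w_n|\nabla f|^2\le C_R\Big(\int_{B_{2R}}w_nf^2+r_n\Big)
\end{equation}
for the truncations $f$ of $c_n$.

By (L2), $(\nu_n)$ is locally bounded. Along a subsequence, $\kappa_n\to\kappa_\infty$ and $\nu_n\to\nu_\infty$ weak-$*$. If $\nu_\infty\ne0$, the upper bound in (L4) keeps the rescaled constants $t$ away from zero. The lower bound then gives $t_\infty>0$ such that
\begin{equation}\label{eq:lower}
\nu_\infty(\overline B_\sigma(y))\ge t_\infty\sigma^m\qquad\mbox{for all }\sigma>0\mbox{ and all }y=\lim y_n,\ y_n\in\Sigma_n.
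\end{equation}
This applies to every $y\in\supp\nu_\infty$. Hence $\supp\nu_\infty$ is a closed set of zero $(d-1)$-dimensional Hausdorff measure, and it disconnects no ball.

The next lemma says that a piece of the flow on which $c$ is almost constant cannot be cut off from the rest at small cost.

\begin{lemma}\label{lem:cut}
Consider a blow-up sequence and $R\ge1$. Let $\gamma_n\in[0,1]$, and let $v_n=\phi_n(c_n)$ with $\phi_n:[0,1]\to[0,1]$ Lipschitz. Assume that
\[
\int_{B_{2R}}w_n|\nabla v_n|\to0,\quad\|v_n(c_n-\gamma_n)\|_{L^\infty(B_{2R})}\to0,\quad\liminf_n\int_{B_R}v_nw_n>0.
\]
Then, along a subsequence,
\begin{equation}\label{eq:nd}
\lim_{\lambda\to0}\limsup_n|B_R\cap\{v_nw_n<\lambda\}|=0.
\end{equation}
If $\kappa_\infty=0$, then also $v_n\U_n\to\V$ in $L^1_{\rm loc}(B_{2R})$, where $\V$ is harmonic off $\supp\nu_\infty$ and non-zero a.e.
\end{lemma}

\begin{proof}
If $\kappa_\infty>0$, then $\nabla v_n\to0$ in $L^1(B_{2R})$, so a subsequence of $(v_n)$ converges in $L^1$ to a constant. This constant is positive by the third assumption and the $L^s$ bound on $w_n$. Since $w_n\ge\kappa_n$, \eqref{eq:nd} follows.

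Suppose that $\kappa_\infty=0$. Set $\V_n=v_n\U_n$ and $\Z_n=-v_n\nabla p_n/\mu(\gamma_n)$. By (L1) and the second assumption, $\V_n-\Z_n\to0$ in $L^s(B_{2R})$. By \eqref{eq:curl}, $\curl\Z_n\to0$ in $L^1$. By (L2), $\dive\V_n$ lies between $0$ and $\nu_n$ up to terms that tend to zero in $L^1$. After multiplication by a cutoff, Lemma \ref{lem:hodge} shows that a subsequence of $(\V_n)$ converges in $L^1_{\rm loc}$. The limit satisfies
\[
\curl\V=0,\qquad0\le\dive\V\le\nu_\infty,\qquad\int_{B_R}|\V|>0.
\]
So $\V$ is a non-trivial harmonic field on the connected open set $B_{2R}\setminus\supp\nu_\infty$. It is therefore non-zero a.e., which implies \eqref{eq:nd}.
\end{proof}

We call a blow-up sequence \emph{quiet} if there are $\gamma_n\in[0,1]$ such that
\[
\int_{B_R}w_n(c_n-\gamma_n)^2\to0\qquad\mbox{for every }R.
\]

\begin{corollary}\label{cor:quiet}
Every quiet sequence has a subsequence that satisfies \eqref{eq:nd} with $v_n=1$, for every $R$. Moreover, either $\kappa_\infty>0$, or $\U_n\to\V$ and $w_n\to|\V|$ in $L^1_{\rm loc}(\RR^d)$, where $\dive\V=\nu_\infty$ and $\V$ is harmonic off $\supp\nu_\infty$ and non-zero a.e.
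\end{corollary}

\begin{proof}
By \eqref{eq:cacc}, $\int_{B_R}w_n|\nabla c_n|^2\to0$ for every $R$. Let $v_n=(1-|c_n-\gamma_n|/\delta_n)_+$, where $\delta_n\to0$ so slowly that $\int_{B_R}w_n(1-v_n+|\nabla v_n|)\to0$ for every $R$. Apply Lemma \ref{lem:cut} and a diagonal argument. The identity $\dive\V=\nu_\infty$ follows from (L2) with $\phi=1$.
\end{proof}

\subsection{Existence of a quiet sequence}
We now come to the central step. It produces small oscillation without any smallness assumption.

\begin{proposition}\label{prop:ergodic}
Consider local solutions with a common structure, and integers $\ell_n\to\infty$ such that $\wb(0,2^{-\ell_n})\ge2^{-\ell_n/2}\wb(0,1)$. Along a subsequence, there are dyadic radii $r_n$ with $2^{\ell_n}r_n\to\infty$ that form a quiet sequence with centres $x_n=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: a stationary process.}
For the $n$th solution, put
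\[
\wb_i=\wb(0,2^{-i}),\qquad W_0=\wb_0,\qquad W_i=\max(\wb_i,W_{i-1}/2).
\]
We always have $W_i\le2^dW_{i-1}$, and $W_i=W_{i-1}/2$ unless $W_i=\wb_i$. Since $W_{\ell_n}\ge2^{-\ell_n/2}W_0$, it follows that
\begin{equation}\label{eq:density}
\#\{1\le i\le\ell_n:W_i=\wb_i\}\ge\frac{\ell_n}{2d+2}.
\end{equation}

Let $\pi_i$ be the image of the normalised Lebesgue measure on $B_{2^{-i}}$ under the map $(c,w/W_i)$. It is a probability measure in the variables $(z,y)\in[0,1]\times[0,\infty)$, and $\int y\ud\pi_i=\wb_i/W_i\le1$. Define
\[
Q_k(\pi)=\int y(z-k)_+^2\ud\pi.
\]
Fix $i_0$ with $2^{1-i_0}\le r_1$. For $i\ge i_0$ and $k\ge-1$, \eqref{eq:rh} gives
\begin{equation}\label{eq:rhpi}
\|y(z-k)_+^2\|_{L^s(\pi_i)}\le2C_1\big(Q_k(\pi_{i-1})+2^{-i}\big).
\end{equation}
In particular, $\pi_i$ belongs to the set $\mathcal X$ of probability measures with $\|y\|_{L^s}\le10C_1$. This set is compact and metrisable for weak convergence. For continuous $\phi$, the map $\pi\mapsto\int y\phi(z)\ud\pi$ is continuous on $\mathcal X$. The left-hand side of \eqref{eq:rhpi} is lower semicontinuous.

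Let $\Xi_i=(\pi_{\max(i-j,i_0)})_{j\ge0}\in\mathcal X^{\mathbb N}$, and let $\PP_n$ be the average of the Dirac masses at $\Xi_i$ over $\sqrt{\ell_n}<i\le\ell_n-\sqrt{\ell_n}$. Along a subsequence, $\PP_n$ converges weakly to a probability measure $\PP$. The left shift maps $\Xi_i$ to $\Xi_{i-1}$, so $\PP$ is shift invariant. Write $\xi=(\xi_j)_{j\ge0}$ for points of $\mathcal X^{\mathbb N}$. By \eqref{eq:density}, the closed event $\{\int y\ud\xi_0=1\}$ has probability at least $1/(2d+2)$.

Every $\xi\in\supp\PP$ is, along a subsequence, a limit of points $\Xi_{i_n}$ with $i_n$ in the above range. Hence \eqref{eq:rhpi} and H\"older's inequality give
\begin{equation}\label{eq:key}
Q_k(\xi_0)\le2C_1\,\xi_0\big(\{y>0,\ z>k\}\big)^{1/s'}Q_k(\xi_1)\qquad\forall k\ge-1.
\end{equation}

\emph{Step 2: the maximum is an atom.}
Let $z^*(\pi)$ be the essential supremum of $z$ for the measure $y\pi$, with $z^*(\pi)=-1$ if $y\pi=0$. For $k\ge-1$, we have $Q_k(\pi)>0$ exactly when $k<z^*(\pi)$. So \eqref{eq:key} gives $z^*(\xi_0)\le z^*(\xi_1)$. These two variables have the same law, and therefore they are equal a.s. By stationarity, all the $z^*(\xi_j)$ a.s.\ have a common value $z^*$.

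Let $\PP'$ be $\PP$ conditioned on $\{z^*\ge0\}$. This event is invariant and has positive probability, so $\PP'$ is shift invariant. For $\eps\in(0,1)$, the variables $X_j=\log Q_{z^*-\eps}(\xi_j)$ are finite and identically distributed under $\PP'$. By \eqref{eq:key},
\[
X_0-X_1\le\log(2C_1)+\frac1{s'}\log\xi_0\big(\{y>0,\ z>z^*-\eps\}\big).
\]
Lemma \ref{lem:stat} gives $\EE'[X_0-X_1]\ge0$, so that
\[
\EE'\Big[\log\xi_0\big(\{y>0,\ z>z^*-\eps\}\big)\Big]\ge-s'\log(2C_1).
\]
The right-hand side does not depend on $\eps$. By monotone convergence,
\[
\xi_0\big(\{y>0,\ z=z^*\}\big)>0\qquad\PP'\mbox{-a.s.}
\]
We can therefore fix $\xi\in\supp\PP$ such that
\[
\int y\ud\xi_0=1,\qquad\beta:=\int_{\{z=z^*\}}y\ud\xi_0>0,\qquad Q_{z^*}(\xi_j)=0\quad\forall j.
\]

Take $\Xi_{i_n}\to\xi$ and $r_n=2^{-i_n}$. Then $\wb_{i_n}/W_{i_n}\to1$ and $\wb_{i_n-j}\le W_{i_n-j}\le2^jW_{i_n}$, so \eqref{eq:growth} holds. For every $R$, and every continuous $\phi\ge0$ with $\phi(z^*)=1$, the rescaled solutions satisfy
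\begin{equation}\label{eq:atom}
\int_{B_R}w_n(c_n-z^*)_+^2\to0,\qquad\lim_n\fint_{B_1}w_n\phi(c_n)\ge\beta.
\end{equation}

\emph{Step 3: the maximum is attained everywhere.}
Let $\chi_i(z)$ equal $1$ for $|z-z^*|\le2^{-i-1}$, vanish for $|z-z^*|\ge2^{-i}$, and be affine in between. Then
\[
|\nabla\chi_i(c_n)|\le2^{i+1}|\nabla(c_n-z^*+2^{-i})_+|.
\]
By \eqref{eq:cacc} and \eqref{eq:atom}, $\limsup_n\int_{B_R}w_n|\nabla\chi_i(c_n)|^2\le C_R$, with $C_R$ independent of $i$. These gradients are carried by disjoint sets. Hence $\phi_J=J^{-1}\sum_{i=J}^{2J-1}\chi_i$ satisfies
\[
\limsup_n\int_{B_R}w_n|\nabla\phi_J(c_n)|^2\le C_R/J.
\]
If $J_n\to\infty$ slowly enough, then $v_n=\phi_{J_n}(c_n)$ and $\gamma_n=z^*$ satisfy the assumptions of Lemma \ref{lem:cut} for every $R$. The third assumption comes from \eqref{eq:atom}. By \eqref{eq:nd}, $|B_R\cap\{v_n=0\}|\to0$ along a diagonal subsequence. Thus $c_n\to z^*$ locally in measure. Since $(w_n)$ is bounded in $L^s_{\rm loc}$, the sequence is quiet.
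\end{proof}

\begin{remark}
Step 2 is where we need the problem to be steady. For a transient solution, the set on which $c$ is near its maximum might be large during only a small fraction of the time, and the argument produces no atom.
\end{remark}

\subsection{Propagation to smaller scales}
For $N>0$, $\gamma\in[0,1]$ and dyadic $r$, define
\[
W_N(x,r)=\sup_{R\ge r\ \rm dyadic}\Big(\frac rR\Big)^N\wb(x,R),\qquad E(r)=\frac1{W_N(x,r)}\fint_{B_r(x)}w(c-\gamma)^2.
\]
We call $r$ \emph{admissible} at $x$ if $W_N(x,r)=\wb(x,r)$. For $\eps\in(0,1)$, the triple $(x,r,\gamma)$ is \emph{$\eps$-good} for the exponent $N$ if
\begin{itemize}
\item $r$ is admissible at $x$, and $|x|+r/\eps\le\eps$,
\item $E(R)\le\eps$ for all dyadic $R\in[r,r/\eps]$,
\item either $x\in\Sigma$ or $\dist(x,\Sigma)\ge r/\eps$.
\end{itemize}

\begin{lemma}\label{lem:descent}
Let $N>0$ not be an integer. There is $L$, and for each $\eta>0$ there is $\eps>0$, such that every $\eps$-good triple satisfies
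\[
W_N(x,\sigma)\le L\wb(x,\sigma)\quad\mbox{and}\quad E(\sigma)\le\eta\qquad\mbox{for all dyadic }\sigma\le r.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: one step down.}
We claim that there is an integer $J$, and for each $\theta>0$ some $\lambda\in(0,1)$, with the following property. For every $\lambda$-good triple, $B_r(x)$ is $(\theta,\lambda)$-non-degenerate and some radius in $[2^{-J}r,r/2]$ is admissible at $x$.

Both assertions are proved by contradiction. Any sequence of $\eps_n$-good triples with $\eps_n\to0$ is quiet, so the first follows from Corollary \ref{cor:quiet}. For the second, it suffices to find a dyadic $\sigma<1$ such that $\wb_n(0,\sigma)\ge\sigma^N$ along a subsequence, since the largest dyadic radius below $1$ with this property is admissible. This is clear if $\kappa_\infty>0$. Otherwise, let $\V$ be given by Corollary \ref{cor:quiet}.

If $\nu_\infty=0$, then $\V$ is an entire harmonic field with $\fint_{B_R}|\V|\le R^N$ for dyadic $R\ge1$. It is thus a non-zero polynomial of degree less than $N$, and $\sigma^{-N}\fint_{B_\sigma}|\V|\to\infty$ as $\sigma\to0$. If $\nu_\infty\ne0$, then $\dist(0,\Sigma_n)$ is bounded, so $0\in\Sigma_n$ for large $n$. Then \eqref{eq:lower} and $\dive\V=\nu_\infty$ bound $\fint_{B_\sigma}|\V|$ below by a multiple of $\sigma^{m+1-d}$. In both cases a small $\sigma$ works.

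\emph{Step 2: iteration.}
Set $L=2^{J(N+d)}$. If $\sigma$ and $\sigma'\in[2^{-J}\sigma,\sigma/2]$ are admissible and $R\in[\sigma',\sigma]$ is dyadic, then the definitions give
\begin{equation}\label{eq:between}
\int_{B_\sigma(x)}w\le L\int_{B_{\sigma'}(x)}w,\quad W_N(x,R)\le L\wb(x,R),\quad E(R)\le LE(\sigma).
\end{equation}
Take $\theta$ from Lemma \ref{lem:iter} and then $\lambda$ from Step 1. Choose $h>0$ with $6Lh^2\le\min(\eta,\lambda)$, and put $\eps=\min(\lambda,r_1,\theta\lambda h^2/32)$.

Let $\sigma_0=r$. Suppose that $\sigma_0,\dots,\sigma_\ell$ have been produced by Step 1, that each $(x,\sigma_j,\gamma)$ is $\lambda$-good, and that $E\le\lambda$ on $[\sigma_\ell,r/\eps]$. Lemma \ref{lem:iter}, applied to $(c-\gamma)_+$ and $(\gamma-c)_+$, gives
\[
E(\sigma_\ell)=\langle(c-\gamma)^2\rangle_{x,\sigma_\ell}\le6h^2.
\]
Step 1 provides $\sigma_{\ell+1}$, and \eqref{eq:between} gives $E\le\min(\eta,\lambda)$ on $[\sigma_{\ell+1},\sigma_\ell]$. So $(x,\sigma_{\ell+1},\gamma)$ is $\lambda$-good, and the construction continues indefinitely. The bound on $W_N$ follows from \eqref{eq:between}.
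\end{proof}

\begin{proposition}\label{prop:uniform}
For a quiet sequence, $\|c_n-\gamma_n\|_{L^\infty(B_1)}\to0$. Moreover, there is $L_1$ such that, for large $n$,
\begin{equation}\label{eq:doubling}
\wb_n(y,2\sigma)\le L_1\wb_n(y,\sigma)\qquad\mbox{for all }y\in B_1\mbox{ and all dyadic }\sigma\le1.
\end{equation}
\end{proposition}

\begin{proof}
Let $y_n\in\overline B_1\setminus\Sigma_n$ be Lebesgue points of $w_n$, $w_nc_n$ and $w_nc_n^2$. Almost every point is of this kind, and the ratio $\wb_n(y,2\sigma)/\wb_n(y,\sigma)$ is continuous in $y$. It therefore suffices to find a subsequence along which $c_n(y_n)-\gamma_n\to0$ and these ratios at $y_n$ are bounded uniformly in $\sigma\le1$. We work in the rescaled variables, and call a triple good if it is so in the original ones. Let $N$ be as in \eqref{eq:growth}.

\emph{Case 1: $\dist(y_n,\Sigma_n)\ge\delta$ for some $\delta\in(0,1)$.}
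We may assume that $y_n\to y\notin\supp\nu_\infty$ and that Corollary \ref{cor:quiet} applies. Either $\kappa_\infty>0$, or $\V$ vanishes to finite order at $y$. So there is a non-integer $N'>\max(N,0)$ such that
\[
\sigma^{-N'}\liminf_n\wb_n(y_n,\sigma)\to\infty\qquad\mbox{as }\sigma\to0.
\]
Given $\eta$, take $L$ and $\eps$ from Lemma \ref{lem:descent} for the exponent $N'$. By \eqref{eq:growth}, $R^{-N'}\wb_n(y_n,R)$ is bounded uniformly in $n$ and in dyadic $R\ge\eps\delta$. Hence there is a dyadic $\sigma_*$, with $\liminf_n\wb_n(y_n,\sigma_*)>0$, such that for large $n$ the maximum of this quantity over dyadic $R\ge\sigma_*$ is attained at some $\sigma_n\le\eps\delta$.

The radius $\sigma_n$ is admissible. Since the sequence is quiet, $(y_n,\sigma_n,\gamma_n)$ is $\eps$-good for large $n$. Letting $\sigma\to0$ in Lemma \ref{lem:descent} gives $(c_n(y_n)-\gamma_n)^2\le L\eta$, and $\eta$ is arbitrary. Taking $\eta=1$, the same lemma bounds the ratios by $2^{N'}L$ for $\sigma\le\sigma_n$. For $\sigma_*\le\sigma\le1$ they are bounded by the choice of $\sigma_*$.

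\emph{Case 2: $\dist(y_n,\Sigma_n)\to0$.}
Let $z_n\in\Sigma_n$ be nearest to $y_n$. Since $B_4(z_n)\supset B_1$, \eqref{eq:growth} shows that the radius $4$ is admissible at $z_n$ for some large non-integer exponent $N'$. For each $\eps$, the triple $(z_n,4,\gamma_n)$ is $\eps$-good when $n$ is large. By Lemma \ref{lem:descent}, at the centres $z_n$ we have $W_{N'}\le L\wb_n$ for all dyadic radii $\sigma\le4$, and $\sup_{\sigma\le4}E(\sigma)\to0$.

Choose dyadic $\sigma_n$ with $\sigma_n/2<|y_n-z_n|\le\sigma_n$. The balls $B_{\sigma_n}(z_n)$ then form a new quiet sequence with the same $\gamma_n$, and Case 1 applies to it with $\delta=1/2$. This shows that $c_n(y_n)-\gamma_n\to0$ and bounds the ratios for $\sigma\le\sigma_n$. For $2\sigma_n\le\sigma\le1$, we use the bound at $z_n$ and the inclusions
\[
B_{\sigma/2}(z_n)\subset B_\sigma(y_n)\subset B_{2\sigma}(y_n)\subset B_{4\sigma}(z_n).\qedhere
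\]
\end{proof}

\subsection{Decay of the oscillation}

\begin{proposition}\label{prop:osc}
For a quiet sequence there is $\delta>0$ such that, for large $n$,
\[
\osc_{B_\sigma(y)}c_n\le\max\Big\{(1-\delta)\osc_{B_{8\sigma}(y)}c_n,\ \sigma^{1/4}\Big\}
\]
whenever $\sigma$ is dyadic and $B_{8\sigma}(y)\subset B_1$.
\end{proposition}

\begin{proof}
By \eqref{eq:doubling} and \eqref{eq:growth}, any balls $B_{\sigma_n}(y_n)\subset B_1$ with dyadic radii form a blow-up sequence. Apply Lemma \ref{lem:cut} to such sequences with $v_n=1$ and $R=1$, using Proposition \ref{prop:uniform}. Arguing by contradiction, we find for each $\theta$ some $\lambda$ such that, for large $n$,
\begin{equation}\label{eq:allnd}
B_\sigma(y)\mbox{ is $(\theta,\lambda)$-non-degenerate if $\sigma$ is dyadic and }B_{2\sigma}(y)\subset B_1.
\end{equation}

Suppose that the proposition fails along a subsequence, for balls $B_{\sigma_n}(y_n)$ and numbers $\delta_n\to0$. Rescale these balls to $B_1$ and write $c_n',w_n'$ for the result. Their true radii are $r_n'=\sigma_nr_n$. Let $\Theta_n$ and $z_n^*$ be the oscillation and the essential supremum of $c_n'$ on $B_8$. Then $\Theta_n\ge(r_n')^{1/4}$. Replacing $c$ by $1-c$ if necessary, we may assume that $c_n'\le z_n^*-\Theta_n/2$ on at least half of $B_2$.

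Choose integers $J_n\to\infty$ such that $t_n=2^{-J_n-1}\ge\max\{(r_n')^{1/8},2\delta_n\}$, and put $h_n=t_n\Theta_n/2$. Then $r_n'=o(h_n^2)$. Let $\chi_i$ increase affinely from $0$ to $1$ between $z_n^*-2^{-i}\Theta_n$ and $z_n^*-2^{-i-1}\Theta_n$, and be constant on either side. By \eqref{eq:cacc}, $\int_{B_4}w_n'|\nabla\chi_i(c_n')|^2\le C$ for $1\le i\le J_n$. Hence
\[
v_n=\frac1{J_n}\sum_{i=1}^{J_n}\chi_i(c_n')\qquad\mbox{satisfies}\qquad\int_{B_4}w_n'|\nabla v_n|^2\le\frac C{J_n}.
\]
The first two assumptions of Lemma \ref{lem:cut} therefore hold with $R=2$. But \eqref{eq:nd} fails along every subsequence, because $v_n=0$ on half of $B_2$. So $\int_{B_2}v_nw_n'\to0$.

Let $f_n=(c_n'-z_n^*+2h_n)_+$. On $B_2$ we have $f_n\le2h_nv_n$, so $\int_{B_2}w_n'f_n^2=o(h_n^2)$. By \eqref{eq:doubling}, $\int_{B_1(y)}w_n'$ is bounded below uniformly for $y\in B_1$. In view of \eqref{eq:doubling} and \eqref{eq:allnd}, Lemma \ref{lem:iter} applies for large $n$ at every $y\in B_1$, with true radii $2^{-j}r_n'$ and $h=h_n$. Letting $\ell\to\infty$ at Lebesgue points gives $f_n\le h_n$ a.e.\ on $B_1$. Therefore
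\[
\osc_{B_1}c_n'\le\Theta_n-h_n\le(1-\delta_n)\Theta_n,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
If the theorem is false, then for each $n$ there is a counterexample with $\alpha=1/n$, $C=n$ and $r=2^{-\ell_n}\le2^{-n}$. Proposition \ref{prop:ergodic} provides a quiet sequence, with $r_n\ge2r$ for large $n$. Iterating Proposition \ref{prop:osc} bounds $c_n$ in $C^{0,\alpha_*}(B_{1/2})$ for some $\alpha_*>0$ and all large $n$. For such $n$ and a.e.\ $x,y\in B_r$,
\[
|c(x)-c(y)|\le C_*\big(|x-y|/r_n\big)^{\alpha_*}\le C_*\big(|x-y|/r\big)^{1/n}.
\]
This is a contradiction once $n>C_*$.
\end{proof}

\section{Regularity with singular well data}\label{sec:global}

\subsection{Localisation}

\begin{lemma}\label{lem:loc}
For each $x_0\in\Ob$ there is a $C^1$ change of variables, sending $x_0$ to $0$, that turns every dissipative solution into a local solution with a fixed structure, after a reflection if $x_0\in\partial\Omega$. The structure depends on $\kappa$ only through an upper bound on $(|\mathbf g|+\|a\|_\infty+\|b\|_\infty)/\kappa$. For $x_0$ in a compact subset of $\Omega\setminus S$, the change of variables is affine, $\nu=0$, and all constants are uniform in $x_0$.
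\end{lemma}

\begin{proof}
We work in a neighbourhood of $x_0$ that meets at most one well, and none if $x_0\notin S$. Let $\chi$ be a Lipschitz cutoff supported there, and let $f$ be a truncation. By approximation, we may take $\phi(c)=f^2$ and $\psi=\chi^2$ in \eqref{eq:E}. The right-hand side is at most $4\int\chi^2\ud q^I$. If the neighbourhood meets an injection well, we bound this by \eqref{eq:weakp}. In all cases,
\[
\int\chi^2\ud q^I\le\int_\Omega2|\U|\chi|\nabla\chi|+(a+b)\chi^2.
\]
With \eqref{hyp:D} and Young's inequality, we obtain
\begin{equation}\label{eq:caccglobal}
\int_\Omega\chi^2w|\nabla f|^2\le C\int_\Omega w\big(f^2|\nabla\chi|^2+\chi|\nabla\chi|+\chi^2\big).
\end{equation}

Start from the map $x\mapsto\K(x_0)^{-1/2}(x-x_0)$. If $x_0\in\partial\Omega$, follow it by a rotation and by a $C^1$ map that flattens the boundary and has derivative $\mathbf I$ at $0$. Finally, dilate so that the image of the neighbourhood contains $\overline B_1$. Call the result $\Psi$ and put $J=|\det D\Psi|$. The matrix $J^{-1}D\Psi\,\K\,D\Psi^T$ is continuous and equals $k_0\mathbf I$ at $x_0$, for some $k_0>0$. The new unknowns are
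\[
(k_0p,\ J^{-1}D\Psi\,\U,\ c)\circ\Psi^{-1},
\]
and the new well is the image measure. If it is a production well, we change the signs of the new pressure and velocity.

If $x_0\in\partial\Omega$, we extend the pressure, the concentration and the well evenly across the flat boundary, and we reflect the velocity as a vector. A test function on $B_1$ then acts as the sum of two test functions on the half-ball. Now (L1) follows from Darcy's law, (L2) from \eqref{eq:weakp} and \eqref{eq:P}, and (L3) from \eqref{eq:caccglobal}. Conditions (L0) and (L4) are preserved by these operations.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Existence was shown in Section \ref{sec:exist}. In the coordinates of Lemma \ref{lem:loc}, $\wb(0,r)\ge\kappa$ and $\wb(0,1)\le C(\kappa+\|\U\|_{L^1(\Omega)})$. So Theorem \ref{th:local} applies for some $r$ that depends only on $x_0$, the data and the bound on $\|\U\|_{L^1(\Omega)}$. A finite covering of $\Ob$ gives the H\"older estimate on $c$.

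To identify $c^P$, take $x_0\in\supp\nu^P$ and $k>c(x_0)$. Use \eqref{eq:E} with $\phi(z)=(z-k)_+^3$, and with $\psi$ supported in a neighbourhood of $x_0$ on which $c<k$ and $\nu^I=0$. On this neighbourhood we obtain
\[
\phi(c^P)\nu^P\le\phi(\hat c)a\ud x.
\]
Since $\nu^P$ is singular with respect to Lebesgue measure, $c^P\le k$ there $\nu^P$-a.e. By continuity of $c$, it follows that $c^P\le c$ holds $\nu^P$-a.e. The reverse inequality is symmetric, and (i) is proved.

Under the hypotheses of (ii), $p$ is locally in $\Ob\setminus S$ an $H^1$ solution of a Neumann problem with H\"older continuous coefficients and a bounded source. Schauder estimates \cite{gt01,lie13} show that $\nabla p$, and hence $\U$, is H\"older continuous. If $\D$ is locally H\"older continuous, the same estimates then apply to \eqref{eq:weakc}.\qed

\subsection{Proof of Theorem \ref{th:unif}}
The structure in Lemma \ref{lem:loc} is now independent of $\kappa$, and $\wb(0,1)\le C$. If $x_0\in S$, then $\dive\U=\nu$ in the new variables, so
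\[
\wb(0,r)\ge C^{-1}r^{1-d}\nu(B_{r/2})\ge C^{-1}.
\]
Theorem \ref{th:local} thus applies with $r$ independent of $\kappa$, which gives the estimate on $c$ near $S$.

Now let $x_0$ lie in a compact neighbourhood of $\Omega'$ in $\Omega\setminus S$. The velocity is continuous at $x_0$, by Theorem \ref{th:main}(i) and interior Schauder estimates. We claim that
\begin{equation}\label{eq:mean}
w(0)\le C\wb(0,R)\qquad\mbox{for all dyadic }R\le1.
\end{equation}
We may assume that $w(0)>\wb(0,R)$. Let $r\le R$ be the smallest dyadic radius with $\wb(0,r)\le\wb(0,R)$. Then $\wb(0,r_0r)>\wb(0,r)$. Theorem \ref{th:local}, applied to the solution zoomed by $r$, bounds $c(r\,\cdot)$ in $C^{0,\alpha}(B_{r_0})$. The pressure equation is homogeneous here, so the Schauder estimate gives $|\U(0)|\le C\wb(0,r)$. This proves \eqref{eq:mean}. In particular, $\U$ is bounded near $\Omega'$ uniformly in $\kappa$.

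Finally, let $x_0\in\Omega'$ and let $y$ be close to $0$ in the new variables. Choose dyadic $r$ with $|y|^{1/2}\le r<2|y|^{1/2}$. If $\wb(0,r)<r^{1/2}\wb(0,1)$, then \eqref{eq:mean}, used at both points, gives $|\U(0)|+|\U(y)|\le Cr^{1/2}$. Otherwise, Theorem \ref{th:local} and the Schauder estimate on $B_r$ give $|\U(y)-\U(0)|\le C(|y|/r)^\beta$ for some $\beta>0$. In both cases
\[
|\U(y)-\U(0)|\le C|y|^{\min(1/4,\beta/2)}.
\]
This completes the proof.\qed

\subsection{Proof of Proposition \ref{prop:weak}}
Let $\psi\ge0$ be Lipschitz with compact support in $\Omega\setminus S$. There $\U\in L^2_{\rm loc}$, so we may test \eqref{eq:weakp} with $\phi(c)\psi$. This gives \eqref{eq:P}. It also allows us to write \eqref{eq:weakc} as
\begin{equation}\label{eq:nondiv}
\int_\Omega\D(x,\U)\nabla c\cdot\nabla h+h\,\U\cdot\nabla c=\int_\Omega ha(\hat c-c)\qquad\forall h\in C_c^\infty(\Omega\setminus S).
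\end{equation}
By Lemma \ref{lem:dense} we may take $h=\phi'(c)\psi$ in \eqref{eq:nondiv}, and \eqref{eq:E} follows by convexity. For $x_0\in\Omega\setminus S$, the proof of Lemma \ref{lem:loc} uses only such $\psi$. We conclude as in the proof of Theorem \ref{th:main}.\qed

\appendix

\section{Some auxiliary lemmas}\label{sec:app}

We write $(\curl\Z)_{ij}=\partial_iZ_j-\partial_jZ_i$, and $\|\cdot\|_{\mathcal M}$ for the total variation.

\begin{lemma}\label{lem:hodge}
Let $s=2d/(2d-1)$, and let $\V,\Z\in L^s(\RR^d)^d$ vanish outside a ball $B$ of radius $r$. If $\dive\V$ and $\curl\Z$ are finite measures, then
\[
\|\V\|_{L^s}\le Cr^{1/2}\big(\|\dive\V\|_{\mathcal M}+\|\curl\Z\|_{\mathcal M}\big)+C\|\V-\Z\|_{L^s}.
\]
If, for a sequence of such pairs with $B$ fixed, these measures are bounded and $\V_n-\Z_n\to0$ in $L^s$, then $(\V_n)$ is relatively compact in $L^1$.
\end{lemma}

\begin{proof}
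Let $\Gamma$ be the fundamental solution of the Laplacian, and let $\mathcal P$ be the Helmholtz projection, which is bounded on $L^s$. Then
\[
\V=\nabla\Gamma*\dive\V+\mathcal P\Z+\mathcal P(\V-\Z),\qquad(\mathcal P\Z)_j=\sum_i\partial_i\Gamma*(\curl\Z)_{ij}.
\]
Since $\|\nabla\Gamma\|_{L^s(B_{2r})}=Cr^{1/2}$, Young's inequality on $B$ gives the estimate. Compactness follows from the Riesz--Kolmogorov criterion, because translations of $\nabla\Gamma$ are continuous in $L^1_{\rm loc}$.
\end{proof}

\begin{lemma}\label{lem:stat}
If $X$ and $Y$ are real random variables with the same law and $X-Y$ is bounded above, then $\EE[X-Y]\ge0$.
\end{lemma}

\begin{proof}
The variables $T_k(X)-T_k(Y)$ have mean zero, are at most $(X-Y)_+$, and converge to $X-Y$. Apply Fatou's lemma.
\end{proof}

Smooth functions need not be dense in a weighted Sobolev space. They are dense when the square root of the weight is in $H^1$, by a cutoff along the level sets of the weight \cite{cf96}. We apply that idea to a majorant of $w$.

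\begin{lemma}\label{lem:dense}
Consider a weak solution under the hypotheses of Proposition \ref{prop:weak}. Let $h\in H^1\cap L^\infty$ have compact support in $\Omega\setminus S$ and satisfy $w|\nabla h|^2\in L^1$. Then there are uniformly bounded $h_j\in C_c^\infty(\Omega\setminus S)$ such that $h_j\to h$ a.e.\ and $\int w|\nabla(h_j-h)|^2\to0$.
\end{lemma}

\begin{proof}
By a partition of unity, we may assume that $\supp h\subset B'\Subset B\Subset\Omega\setminus S$ for two balls. Take $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$ and $\chi=1$ on $B'$. On $B$ we have $w\in L^2$, and $p$ is bounded by De Giorgi's theorem. Taking the divergence of $\K\nabla p=-\mu(c)\U+\rho(c)\K\mathbf g$ gives
\[
|\dive(\K\nabla(\chi p))|\le CF,\qquad F=(\chi w|\nabla c|+w)\mathbf 1_B\in L^{4/3}(\RR^d).
\]
Let $P=|\cdot|^{1-d}*F$, which has a positive lower bound on $B$. Since $\K$ is Lipschitz, the Green function of $\dive(\K\nabla\cdot)$ on $B$ satisfies $|\nabla_xG(x,y)|\le C|x-y|^{1-d}$ \cite{gw82}. Hence $|\nabla(\chi p)|\le CP$, and so $\chi w\le CP$.

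The kernel $|x|^{1-d}$ is a Muckenhoupt $A_1$ weight, and therefore so is $P$. Thus $P$ and $1/P$ belong to $A_2$. The field $\nabla P$ is a constant multiple of the Riesz transform of $F$. The Riesz transforms and the maximal operator are bounded on $L^2$ with an $A_2$ weight \cite{cf74}, so
\[
\int\frac{|\nabla P|^2}P\le C\int\frac{F^2}P\le C\int_B\big(w|\nabla c|^2+w^2\big)<\infty.
\]
Let $\eta_k=\min(1,(2-P/k)_+)$. Then $\eta_k\to1$ a.e., and
\[
\int P|\nabla\eta_k|^2\le4\int_{\{P>k\}}\frac{|\nabla P|^2}P\to0.
\]
As $w\le CP$ on $B'$, we obtain $\int w|\nabla(h\eta_k-h)|^2\to0$. Moreover $\int P|\nabla(h\eta_k)|^2<\infty$, because $P\le2k$ where $\eta_k>0$. The bound on the maximal operator shows that the mollifications of $\nabla(h\eta_k)$ converge in $L^2(P\ud x)$. A diagonal sequence completes the proof.
\end{proof}

\end{document}
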